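\documentclass[10pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[a4paper,margin=25mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\setlist[enumerate]{label=(\alph*),leftmargin=2.2em}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}\newcommand{\OO}{\mathcal O}
\newcommand{\be}{\boldsymbol\eta}
\newcommand{\Ann}{\operatorname{Ann}}\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\tr}{\operatorname{tr}}\newcommand{\mult}{\operatorname{mult}}
\newcommand{\Der}{\operatorname{Der}}
\title{Ample flags and Hodge--Riemann relations for numerically good prefixes}
\author{Claude}
\date{Autonomous unpublished manuscript}

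\begin{document}
\begin{abstract}
We characterize by intersection numbers the sequences of line bundles on a complex projective variety that become successively ample when one cuts with their own divisors. It follows that the product of such a numerically good prefix is proportional to an effective cycle, and that its numerical cone satisfies the hard Lefschetz theorem and the mixed Hodge--Riemann relations on intersection cohomology in all bidegrees. A closedness theorem for polarized modules extends these relations to all limits of good prefixes, on projective varieties and on compact K\"ahler manifolds. The strong positivity and cone comparison theorems of Enhan Li are the case of a power of an elliptic curve. We also show that a divisor class is $m$-positive if and only if it is ample on general $m$-dimensional complete intersections of large degree.
\end{abstract}
\maketitle

\section{Introduction}

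Let $X$ be a complex projective variety of dimension $d$. An \emph{ample flag} for line bundles $L_1,\dots,L_r$ is a chain of closed subschemes
\[
 X=Y_0\supset Y_1\supset\dots\supset Y_r
\]
such that $L_j$ is ample on $Y_{j-1}$ and $Y_j$ is a Cartier divisor of $Y_{j-1}$ cut out by a section of a positive power of $L_j$. Only $L_1$ has to be ample on $X$. Which sequences admit such a flag, and which Hodge--Riemann relations do their products satisfy?

Li \cite{Li} studied a counterpart in linear algebra. He calls real $(1,1)$-forms $\eta_1,\dots,\eta_r$ on $\C^d$ a \emph{good prefix} if each $\eta_j$ lies in the hyperbolicity cone of $A\mapsto\eta_1\cdots\eta_{j-1}A^{d-j+1}$. The prefix is \emph{almost good} if each lies in the closure of that cone and the product $\Theta$ is nonzero. He proves that $\Theta$ is strongly positive, and that the next hyperbolicity cone is a polarizing cone of $\Lambda^{*,*}/\Ann\Theta$ \cite[Theorems 1 and 2]{Li}. This extends the mixed relations of Timorin \cite{Ti} and the index theorem of Xiao \cite{Xi}. For closed forms that are good at every point of a compact K\"ahler manifold, he passes to cohomology by the method of Dinh and Nguy\^en \cite{DN}. His almost-good case concerns only the exterior algebra.

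We extend both theorems to arbitrary projective varieties, under a hypothesis that involves only intersection numbers.

\subsection{Numerical positivity and ample flags}
For $0\le r\le d$ and $\be=(\eta_1,\dots,\eta_r)\in N^1(X)_\R^r$, put $\Theta_j=\eta_1\cdots\eta_j$ and $\Theta=\Theta_r$. We call $\be$ \emph{numerically good} if
\begin{equation}\label{good}
 \Theta_{j-1}\cdot\eta_j^{\,p-j+1}\cdot Z>0
\end{equation}
for $1\le j\le r$ and every subvariety $Z\subseteq X$ of dimension $p\ge j$. Let $G_r$ be the set of these prefixes.

\begin{mainthm}[Nakai--Moishezon criterion for flags]\label{A}
Let $X$ be a complex projective variety.
\begin{enumerate}
\item The set $G_r$ is open.
\item Line bundles $L_1,\dots,L_r$ admit an ample flag if and only if their classes are numerically good.
\item Suppose they do, and $r<d$. A class $\lambda\in N^1(X)_\R$ is ample on the last member of some ample flag if and only if $\Theta\cdot\lambda^{p-r}\cdot Z>0$ for all subvarieties $Z$ of dimension $p>r$. One flag serves for any compact set of such classes.
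\end{enumerate}
Each $Y_j$ can be taken to be a general hyperplane section of $Y_{j-1}$, embedded by a power of $L_j$.
\end{mainthm}

The case $r=1$ of (b) is the classical criterion. Ample cones can grow on passing to an ample divisor \cite{HLW}, and Ottem \cite{Ot} computed them for very general hypersurfaces of $\PP^1\times\PP^n$. Part (c) determines their limit on every $X$, as the degree tends to infinity. It is analogous to the restriction theorem of Mehta and Ramanathan \cite{MR}.

\begin{corollary}[Strong positivity]\label{strong}
Let $\be\in G_r$, and let $h$ be a hyperplane class. For some $\varepsilon>0$, the class $\Theta-\varepsilon h^r$ is a nonnegative combination of classes of subvarieties of codimension $r$. These can be taken smooth if $X$ is smooth.
\end{corollary}

\subsection{Polarization and the boundary case}
Let $r<d$ and $n=d-r$. For $\be$ in the closure $\overline G_r$, define
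\[
 \Gamma_{\be}=\{\mu+a:(\be,\mu)\in\overline G_{r+1},\ a\text{ ample}\}.
\]
If $\be\in G_r$, then Theorem~\ref{A}(a) and Lemma~\ref{basic}(a) give
\[
 \Gamma_{\be}=\{\lambda:\Theta\cdot\lambda^{p-r}\cdot Z>0\text{ whenever }\dim Z=p>r\}.
\]
Put $M_\Theta(X)=IH^*(X)/\Ann\Theta$. For smooth $X$, intersection cohomology is ordinary cohomology. A class $\lambda$ \emph{polarizes} $M_\Theta=M_\Theta(X)$ if two conditions hold for $k=p+q\le n$. First, $\lambda^{n-k}\colon M_\Theta^{p,q}\to M_\Theta^{n-q,n-p}$ is bijective. Second, the form
\[
 i^{p-q}(-1)^{k(k-1)/2}\int_X\Theta\,\lambda^{n-k}x\bar y
\]
is positive definite on the kernel of $\lambda^{n-k+1}$ in $M_\Theta^{p,q}$. Let $\Pol_\Theta$ be the connected component of the set of such classes that contains the ample cone.

\begin{mainthm}[Numerical and polarizing cones]\label{B}
Let $X$ be a complex projective variety and $\be\in\overline G_r$.
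\begin{enumerate}
\item Ample classes polarize $M_\Theta$, and $\Gamma_{\be}\subseteq\Pol_\Theta$. Consequently, let $\lambda_1,\dots,\lambda_{n-k},\lambda\in\Gamma_{\be}$ and $C=\lambda_1\cdots\lambda_{n-k}$. Then $C\colon M_\Theta^{p,q}\to M_\Theta^{n-q,n-p}$ is bijective, and the above form, with $C$ in place of $\lambda^{n-k}$, is positive definite on $\ker(C\lambda)$.
\item If $\be\in G_r$, then $M_\Theta^{p,q}=IH^{p,q}(X)$ for $p+q\le n$. Thus $\Theta C\colon IH^{p,q}(X)\to IH^{d-q,d-p}(X)$ is bijective.
\item If $\be\in G_r$, then $\Gamma_{\be}$ is exactly the set of classes that polarize $M_\Theta(Z)$ for every subvariety $Z$ of dimension greater than $r$.
\end{enumerate}
\end{mainthm}

Hyperbolicity of the volume polynomial of $X$ does not imply hard Lefschetz \cite[Appendix A]{Li}. Part (c) identifies the cone that replaces the hyperbolicity cone. The passage to the boundary is algebraic, so it applies in the K\"ahler setting as well.

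\begin{mainthm}[The boundary case on K\"ahler manifolds]\label{C}
Let $X$ be a compact K\"ahler $d$-fold and $r<d$. Suppose that $(\eta_1,\dots,\eta_r,\mu)\in H^{1,1}(X,\R)^{r+1}$ is a limit of tuples represented by closed forms that are good prefixes at every point. Then $a+t\mu$ polarizes $H^*(X)/\Ann\Theta$ for every K\"ahler class $a$ and every $t\ge0$. This applies in particular to closed forms that are almost good at every point.
\end{mainthm}

For $X=(\C/\mathbb Z[i])^d$, Corollary~\ref{strong} and Theorem~\ref{B} yield Li's two theorems (Subsection~\ref{linear}). Other degenerate versions of the Lefschetz theorems, for nef classes and nef bundles, are studied in \cite{CKS,AHL,Hu,LZ}. Here the factors need not be nef.

\subsection{Ordinary $m$-positivity and reverse inequalities}
A form $\eta$ is $m$-positive with respect to a K\"ahler form $\omega$ if $\eta^j\wedge\omega^{d-j}>0$ for $1\le j\le m$.

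\begin{corollary}\label{ci}
Let $H$ be very ample on $X$ with class $h$, and let $1\le m\le d$. For $\lambda\in N^1(X)_\R$, the following are equivalent.
\begin{enumerate}
\item $h^{d-m}\cdot\lambda^{p-d+m}\cdot Z>0$ for every subvariety $Z$ of dimension $p>d-m$.
\item For all large $k$, the class $\lambda$ is ample on the intersection of $d-m$ general members of $|kH|$.
\end{enumerate}
If $X$ is smooth and $\omega\in h$ is K\"ahler, they hold if and only if $\lambda$ contains an $m$-positive form.
\end{corollary}

That (b) produces an $m$-positive form is \cite[Proposition 1.3]{Li}. It rests on the numerical criterion of Fu, Li, Zhang and Zhang \cite{FLZZ}; see also Chen, Nie and Xu \cite{CNX}. Our contribution is the converse. For smooth $X$ and $\Theta=h^{d-m}$, that criterion and \cite[Corollary 1.1]{Li} already give the relations of Theorem~\ref{B}(a).

\begin{corollary}\label{rkt}
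Let $X$ be smooth, $\be\in G_r$ and $0<k<n$. Let $\alpha\in\Gamma_{\be}$, and let $\beta$ and $\gamma$ be products of $k$ and $n-k$ classes of $\Gamma_{\be}$. Then
\[
 (\Theta\alpha^n)(\Theta\beta\gamma)\le\binom nk(\Theta\alpha^{n-k}\beta)(\Theta\alpha^k\gamma).
\]
\end{corollary}

In \cite[Proposition 1.6]{Li}, this constant depends on a solvability conjecture for Hessian equations. For divisor classes the conjecture is therefore not needed.

\subsection{Methods and scope}
To prove Theorem~\ref{A}, we differentiate sections on the universal flag. The vertical vector fields form kernel bundles, as in the work of Ein and Voisin \cite{Ein,Vo}. We show that in large degree these bundles are almost nef. An argument modelled on Faltings' product theorem \cite{Fa} then places every negative curve inside a subvariety of $X$ of bounded degree. The induction on that subvariety also follows \cite{Fa}.

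There are three limitations. The degrees of the flags are not effective. Transcendental classes are treated only under the pointwise hypothesis of Theorem~\ref{C}. Finally, we do not know whether Theorem~\ref{B}(a) extends to all prefixes satisfying the non-strict form of \eqref{good}. That condition is weaker than lying in $\overline G_r$. For example, $(\ell,\ell+E)$ satisfies it on the blow-up of $\PP^3$ at a point, where $\ell$ is the pulled-back hyperplane class, but every nearby pair with ample first entry is negative on $E$.

\subsection*{Organization}
Section~\ref{pre} collects the preliminaries. Theorem~\ref{A} is proved in Section~\ref{flags}, and the closedness theorem for modules in Section~\ref{limits}. Section~\ref{coh} proves Theorems~\ref{B} and~\ref{C}. The corollaries are deduced in Section~\ref{app}.

\section{Preliminaries on positivity}\label{pre}

Varieties are integral and subvarieties are closed. We fix an embedding $X\subseteq\PP^N$, with hyperplane class $h$.

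\subsection{Numerically good prefixes}
If $a$ is ample and $\dim Z>0$, then $a\cdot Z$ is represented by a nonzero effective $\R$-cycle on $Z$. We use this repeatedly.

\begin{lemma}\label{basic}
Let $\be\in G_r$ with $r<d$.
\begin{enumerate}
\item If $\Theta\lambda^{p-r}Z\ge0$ whenever $\dim Z=p>r$, then $(\be,\lambda+a)\in G_{r+1}$ for every ample $a$.
\item Suppose $G_r$ is open. There are a neighbourhood $U\subseteq G_r$ of $\be$ and $c\ge1$ such that, for all $\be'\in U$ and all $Z$ of dimension $p\ge r$,
\begin{equation}\label{cbound}
 c^{-1}\deg Z\le\Theta'h^{p-r}Z\le c\deg Z .
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), expand $\Theta(\lambda+a)^{p-r}Z$. All terms are nonnegative, and $\Theta a^{p-r}Z>0$. For (b), choose $U$ and $s>0$ with two properties: subtracting $sh$ from one entry of a member of $U$ gives a member of $G_r$, and $s^{-1}h-\eta_j'$ is ample for every entry $\eta_j'$. Then
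\[
 s\,\Theta'_{j-1}h^{p-j+1}Z\le\Theta'_jh^{p-j}Z\le s^{-1}\Theta'_{j-1}h^{p-j+1}Z ,
\]
and we can take $c=s^{-r}$.
\end{proof}

\begin{lemma}\label{easy}
Line bundles with an ample flag are numerically good. If $\lambda$ is ample on $Y_r$, then $\Theta\lambda^{p-r}Z>0$ whenever $\dim Z=p>r$.
\end{lemma}
\begin{proof}
It suffices to represent $L_1\cdots L_j\cdot Z$, for $j\le p$, by a nonzero effective $\Q$-cycle on $Y_j$. Start from such a cycle on $Y_{j-1}$. Intersect its components not contained in $Y_j$ with $Y_j$. Intersect the others with a general divisor of a power of $L_j$, which is ample on them.
\end{proof}

\subsection{Nef sheaves}
Let $T$ be a projective variety over a field $K\supseteq\C$. Let $\mathcal F$ be a coherent sheaf and $\alpha$ a real divisor class on $T$. We call $\mathcal F\langle\alpha\rangle$ \emph{nef} if $\deg Q+\deg f^*\alpha\ge0$ for every map $f\colon C\to T$ from a smooth projective curve over $\overline K$ and every invertible quotient $Q$ of $f^*\mathcal F$; compare \cite{FM}. This says that $f^*\mathcal F$ modulo torsion is a nef twisted bundle.

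Nefness passes to quotients and extensions, and survives adding a nef class to $\alpha$. If $\mathcal F\langle\alpha\rangle$ and $\mathcal G\langle\beta\rangle$ are nef, so is $(\mathcal F\otimes\mathcal G)\langle\alpha+\beta\rangle$, by the corresponding fact for bundles on curves \cite[\S6.2]{La}.

Let $I$ be an ideal sheaf and $\mathcal T$ a coherent sheaf of $\C$-linear derivations of $\OO_T$. We write $\mathcal TI$ for the ideal generated by $I$ and all $\partial f$ with $\partial\in\mathcal T$ and $f\in I$. Part (b) below is in the spirit of \cite{CEL}.

\begin{lemma}\label{ideal}
Let $h$ be ample on $T$, and let $b,s\ge0$.
\begin{enumerate}
\item If $I\langle\alpha\rangle$ and $\mathcal T\langle bh\rangle$ are nef, then $(\mathcal TI)\langle\alpha+bh\rangle$ is nef.
\item Suppose $I\ne0$ and $I\langle sh\rangle$ is nef. Let $V$ be a component of codimension $t$ of the zero set of $I$, and let $e_V(I)$ be the Samuel multiplicity. Then $e_V(I)\deg V\le s^t\deg T$.
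\end{enumerate}
\end{lemma}
\begin{proof}
By the Leibniz rule, $\partial\otimes f\mapsto\partial f$ is an $\OO_T$-linear surjection $\mathcal T\otimes I\to\mathcal TI/I$. This proves (a).

For (b), blow up $I$, with exceptional divisor $E$. The class $P=sh-E$ is nef, because $\OO(-E)$ is a quotient of the pull-back of $I$. With $n=\dim T$,
\[
 s^th^n=P^th^{n-t}+\sum_{i=0}^{t-1}E\,P^i(sh)^{t-1-i}h^{n-t}\ge E\,P^{t-1}h^{n-t}.
\]
The components of $E$ that dominate $V$ contribute $e_V(I)\deg V$ \cite[\S4.3]{Fu}. The others contribute nonnegatively.
\end{proof}

\subsection{Lefschetz modules}\label{modules}
A \emph{module of degree $m$} is a finite-dimensional real space $M=\bigoplus_{j=0}^mM^j$ with a nondegenerate symmetric form $Q$ pairing $M^j$ with $M^{m-j}$. An \emph{operator} is a $Q$-self-adjoint map of degree one. An operator $a$ \emph{polarizes} $M$ if, for $2j\le m$, the map $a^{m-2j}\colon M^j\to M^{m-j}$ is bijective and $(-1)^jQ(a^{m-2j}v,v)>0$ for every nonzero $v\in M^j$ killed by $a^{m-2j+1}$.

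The triple $(M,Q,a)$ is then determined up to isomorphism by the dimensions of the $M^j$. A nondegenerate graded $a$-stable subspace is an orthogonal summand, so it is again polarized.

For a product $\Theta$ of $r$ commuting operators, the quotient $M/\ker\Theta$ with the form $Q(\Theta\cdot,\cdot)$ is a module of degree $m-r$. We quote the following result.

\begin{lemma}[{\cite[Lemma 1.16]{CKS}, \cite[Corollary 1.11 and Lemma 4.5]{AHL}}]\label{descent}
Let $a,\eta$ be commuting operators such that $a+t\eta$ polarizes $M$ for all $t\ge0$. Then these operators polarize $M/\ker\eta$. They also polarize the module $\mathcal C(M)=\ker\eta/(\ker\eta\cap\eta M)$ of degree $m$, with the form induced by $Q$.
\end{lemma}

Cohomology fits into this setting as follows. For $0\le e\le d$, the space $\bigoplus_jIH^{j+e,j}(X)$, with the real part of $i^e(-1)^{e(e-1)/2}\int x\bar y$, is a module of degree $d-e$. A class polarizes $M_\Theta$ exactly when it polarizes the quotients of all these modules by $\ker\Theta$.

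\section{Proof of the flag theorem}\label{flags}

\subsection{Kernel bundles on general hypersurfaces}
On $\PP^n$, let $\mathcal M_k$ be the kernel of the evaluation map $H^0(\OO(k))\otimes\OO\to\OO(k)$.

\begin{proposition}\label{kernel}
Fix $n$ and $\delta>0$. For all large $k$, the twisted bundle $\mathcal M_k\langle\delta\OO(1)\rangle$ is ample on a general hypersurface of degree $k$.
\end{proposition}
\begin{proof}
We may assume $n\ge2$. Fix $A>2n/\delta$.

\emph{Large Seshadri constants.} For $\ell\in\{2,3\}$ we construct an effective divisor $Y$, whose degree is a power of $\ell$, such that
\begin{equation}\label{sesh}
 \deg C\ge A\mult_yC\qquad\text{for all curves $C\subseteq Y$ and all points $y$.}
\end{equation}
Let $\sigma$ raise the coordinates to the $\ell$-th power. Put $\phi=\sigma g_s\circ\dots\circ\sigma g_1$, where the $g_i\in PGL_{n+1}$ are chosen successively general. The ramification divisors of the $s$ factors, pulled back to the source, meet properly. So along the path of any point $x$, at most $n$ factors are ramified. Each fibre of $\sigma$ has length at most $3^n$. Hence $\mathfrak m_{\phi(x)}\OO_x\supseteq\mathfrak m_x^e$ with $e=3^{n^2}$.

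Let $Y'$ be a general hypersurface of degree $\ell^s\ge n$. Any $n+1$ distinct points impose independent conditions on it. The $(n+1)$-tuples lying in one fibre of $\phi$ form a family of dimension at most $n$. Therefore $Y'$ contains at most $n$ points of each fibre. The divisor $Y=\phi_*Y'$ has degree $\ell^{sn}$.

Given $C\subseteq Y$, choose a curve $C'\subseteq Y'$ mapping onto it, with degree $b$. Pulling $\mathfrak m_y$ back to the normalization of $C'$ gives
\[
 b\mult_yC\le e\sum_{\phi(x)=y}\mult_xC'\le en\deg C'=en\,b\,\ell^{-s}\deg C .
\]
This proves \eqref{sesh} for large $s$.

\emph{Nefness on $Y$.} Blow up the diagonal of $\PP^n\times\PP^n$, with exceptional divisor $E$ and hyperplane classes $h_1,h_2$. Let $B$ be the preimage of $Y\times\PP^n$. By \eqref{sesh}, the class $h_1/A-E$ is nef on the fibres of the second projection of $B$. Since $h_1-\varepsilon E$ is ample on these fibres for small $\varepsilon>0$, so is $2h_1/A-E$. Thus $2h_1/A+a h_2-E$ is ample on $B$ for some $a>0$.

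Let $k\ge na$. Suppose that for a nonconstant map $f\colon C\to Y$ from a smooth curve, $f^*\mathcal M_k$ has an invertible quotient $Q$ with $\deg Q<-(2n/A)\deg f^*\OO(1)$. The blow-up $B_C$ of $C\times\PP^n$ along the graph of $f$ is smooth and finite over $B$. Its canonical class is $K_C-(n+1)h_2+(n-1)E$. The class $-Q+(k+n+1)h_2-nE$ is ample on $B_C$, so Kodaira vanishing gives
\[
 0=H^1(B_C,K_C-Q+kh_2-E)=H^1(C,K_C\otimes Q^{-1}\otimes f^*\mathcal M_k).
\]
But the last group surjects onto $H^1(C,K_C)\ne0$. Hence $\mathcal M_k\langle(2n/A)\OO(1)\rangle$ is nef on $Y$, and $\mathcal M_k\langle\delta\OO(1)\rangle$ is ample on $Y$.

\emph{Conclusion.} The divisors for $\ell=2$ and $\ell=3$ have coprime degrees. So every large $k$ is the degree of an effective divisor supported on their union. Ampleness is checked on reduced components and is open in families.
\end{proof}

\subsection{Generic flags}
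Given line bundles $L_1,\dots,L_r$, put $K_0=\C$ and $W_0=X$. Suppose that $W_{j-1}\subseteq X_{K_{j-1}}$ has been constructed and that $L_j$ is ample on it. Embed $W_{j-1}$ in a projective space by $L_j^{a_j}$, and choose a degree $k_j$. Let $K_j$ be obtained from $K_{j-1}$ by adjoining the coefficients of the generic form of degree $k_j$. Let $W_j$ be the zero scheme of this form.

We call the result a \emph{$\delta$-generic flag} if $\mathcal M_{k_j}\langle\delta h\rangle$ is nef on $W_j$ for every $j$. By Proposition~\ref{kernel}, the $j$-th condition holds for all large $k_j$, because $\delta h-\delta'a_jL_j$ is ample for small $\delta'>0$.

Write $K=K_r$, $W=W_r$ and $\kappa=\prod a_jk_j$. Spread $W$ out to a family $\mathcal W\to S$ with $K=\C(S)$. At each step, the universal hypersurface is the total space of the pull-back of $\mathcal M_{k_j}$. So the projection $q\colon\mathcal W\to X$ is a composite of vector bundle projections and open immersions. For a subvariety $Z\subseteq X$ of dimension $p$, put $W_Z=W\cap q^{-1}(Z)$. We record four properties.

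\begin{enumerate}[label=(F\arabic*),leftmargin=2.8em]
\item If $p<r$, then $W_Z$ is empty. Otherwise $q^{-1}(Z)$ and $W_Z$ are integral, $\dim W_Z=p-r$, and intersection numbers on $W_Z$ equal those on the cycle $\kappa L_1\cdots L_r\cdot Z$. For $p>r$, the variety $W_Z$ is geometrically integral by Bertini's theorem.
\item The degree over $K$ of every subvariety of $W$ is a multiple of $\kappa$. Indeed, by \cite[Propositions 1.8 and 1.9]{Fu}, the cycles $W_Z$ generate the Chow group of $W$.
\item If the flag is $\delta$-generic, the relative tangent bundle $\mathcal V$ of $q$ is an iterated extension of the $\mathcal M_{k_j}$. So $\mathcal V\langle\delta h\rangle$ is nef on $W$.
\item Specializing at a general point of $S$ gives an ample flag of successive general hypersurface sections. Any compact set of classes that are ample on $W$ remains ample on its last member.
\end{enumerate}

\subsection{The product lemma}
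In this subsection, $\Theta$ is a product of positive multiples of the classes of $L_1,\dots,L_r$, and it satisfies \eqref{cbound}.

\begin{lemma}\label{product}
Let $A\ge1$, let $D\ge1$ be an integer, and let $\varepsilon\in(0,1)$ be rational. There is an integer $D'$ depending only on $N,c,A,D,\varepsilon$, and a number $\delta_0>0$ depending also on the $L_j$, with the following property.

Let $W$ come from a $\delta$-generic flag with $0<\delta\le\delta_0$. Let $Z\subseteq X$ be a subvariety with $\deg Z\le D$ and $\dim Z>r$. Let $\alpha\in N^1(X)_\Q$ be such that $Ah-\alpha$ is ample on $X$ and $\alpha-\varepsilon h$ is big on $W_Z$. Then every curve $C\subseteq W_Z$ with $\alpha\cdot C<0$ lies in $W_{Z'}$ for some subvariety $Z'\subsetneq Z$ with $\deg Z'\le D'$.
\end{lemma}
\begin{proof}
Put $p=\dim Z$, $n=p-r$, $b=ND$ and $B=(2NbA/\varepsilon)^N$. We take $D'=\lceil c^2BD\rceil$. By (F1), $\deg W_Z\le\kappa c'D$, where $c'$ depends only on $c$ and the $L_j$. Choose $\delta_0<\min\{1,(Bc'D)^{-1}\}$.

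\emph{Vector fields.} At its smooth points, $Z$ is cut out by forms of degree at most $D$ \cite{Mu}. Put $e=N-p$. We can choose affine coordinates and polynomials $P_1,\dots,P_e$ of degree at most $D$, vanishing on $Z$, such that $J=\partial(P_1,\dots,P_e)/\partial(x_1,\dots,x_e)$ is not identically zero on $Z$. The $p$ derivations
\[
 f\longmapsto\frac{\partial(P_1,\dots,P_e,f)}{\partial(x_1,\dots,x_e,x_l)}\qquad(e<l\le N)
\]
are tangent to $Z$ and have coefficients of degree at most $b$. They define a map $\OO_Z(-b)^p\to\Der\OO_Z$. Let $F$ be the product of the homogenization of $J$ and the equation of the hyperplane at infinity, so that $\deg F\le b$. Where $F\ne0$, the variety $Z$ is smooth and the map is an isomorphism.

If $F$ vanishes on $C$, take for $Z'$ a suitable component of $Z\cap\{F=0\}$. Its degree is at most $bD\le D'$. Assume from now on that $F$ does not vanish on $C$.

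Locally, $q^{-1}(Z)$ is an open subset of the product of $Z$ with an affine space. So there is an exact sequence
\[
 0\to\mathcal V\to\Der_\C\OO_{W_Z}\to q^*\Der\OO_Z\to0
\]
on $W_Z$. Let $\mathcal T$ be the preimage of the image of $\OO(-b)^p$. By (F3), $\mathcal T\langle bh\rangle$ is nef. Where $F\ne0$, the sheaf $\mathcal T$ is the full tangent sheaf of $q^{-1}(Z)$.

\emph{A chain of ideals.} Choose $m>0$ such that a line bundle of class $m(\alpha-\varepsilon h)$ has a nonzero section on $W_Z$. Let $I_0$ be the ideal of this section. Put
\[
 u=\Bigl\lfloor\frac{m\varepsilon}{2nb}\Bigr\rfloor,\qquad
 v=\Bigl\lfloor\frac{m\varepsilon}{2n\delta}\Bigr\rfloor,\qquad
 I_{i+1}=\mathcal V^v\mathcal T^uI_i .
\]
Since $I_0\langle m(\alpha-\varepsilon h)\rangle$ is nef and $ub+v\delta\le m\varepsilon/n$, Lemma~\ref{ideal}(a) shows that $I_i\langle m\alpha\rangle$ is nef for $0\le i\le n$.

The ideal $I_n$ vanishes on $C$. Otherwise it would generate an invertible sheaf of nonpositive degree on the normalization of $C$, which forces $\alpha\cdot C\ge0$. So we can choose components $V_i$ of the zero sets of the $I_i$ with
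\[
 C\subseteq V_n\subseteq\dots\subseteq V_0\subsetneq W_Z .
\]
Their dimensions lie between $1$ and $n-1$, so $V_i=V_{i+1}=:V$ for some $i$. Let $t\ge1$ be the codimension of $V$ in $W_Z$. Lemma~\ref{ideal}(b) gives
\begin{equation}\label{bezout}
 e_V(I_i)\deg V\le(mA)^t\deg W_Z .
\end{equation}

\emph{Multiplicities.} Let $\overline V$ be the closure of $V$ in $q^{-1}(Z)$. Since $V\supseteq C$, the form $F$ is nonzero at a general point of $\overline V$. Near such a point choose analytic coordinates $(z_1,\dots,z_t,w)$ with $\overline V=\{z=0\}$. Then $e_V(I_i)$ is the multiplicity of $I_i$ on a general slice $w=\text{const}$. As $\mathcal T^uI_i$ vanishes on $\overline V$, we have $I_i\subseteq(z_1,\dots,z_t)^{u+1}$. Hence $e_V(I_i)\ge(u+1)^t$, and \eqref{bezout} gives
\begin{equation}\label{degV}
 \deg V\le B\deg W_Z .
\end{equation}

Suppose some local section $\partial$ of $\mathcal V$ is not tangent to $\overline V$ at a general point. We can then choose the coordinates so that $\partial=\partial/\partial z_1$. As $\mathcal V^v\mathcal T^uI_i$ vanishes on $\overline V$,
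\[
 I_i\subseteq(z_1^{v+1})+(z_2,\dots,z_t)^{u+1},\qquad\text{so}\qquad e_V(I_i)\ge(v+1)(u+1)^{t-1}.
\]
Now \eqref{bezout} gives $\deg V\le\delta B\deg W_Z<\kappa$. This contradicts (F2).

Thus $\mathcal V$ is tangent to $\overline V$. Let $Z'$ be the closure of $q(\overline V)$. By generic smoothness, $\overline V$ has the same dimension as the irreducible set $q^{-1}(Z')$. So $V=W_{Z'}$, and $Z'\ne Z$. Finally, \eqref{degV}, (F1) and \eqref{cbound} give $\deg Z'\le c^2BD$.
\end{proof}

\subsection{Completion of the induction}

\begin{proposition}\label{key}
Suppose that $G_r$ is open and $(\be,\lambda)\in G_{r+1}$. There are a neighbourhood $U\subseteq G_r$ of $\be$ and $\varepsilon_*>0$ with the following property. Let $L_1,\dots,L_r$ be line bundles whose classes are positive multiples of the entries of some $\be'\in U$. If $\delta$ is small enough in terms of the $L_j$, then $\lambda-\varepsilon_*h$ is nef on the last member $W$ of every $\delta$-generic flag.
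\end{proposition}
\begin{proof}
Take $U$ and $c$ from Lemma~\ref{basic}(b). Choose $A\ge1$ with $Ah\pm2\lambda$ ample, and write $\lambda_t=\lambda+th$. By Lemma~\ref{basic}(a), $\Theta\lambda_t^nZ>0$ whenever $t\ge0$ and $n=\dim Z-r>0$.

Subvarieties of degree at most $D$ form finitely many families, so they define finitely many intersection forms. By compactness, there is a rational $\varepsilon(D)\in(0,1)$ such that
\begin{equation}\label{siu}
 \Theta'\lambda_t^nZ>2n\,\varepsilon(D)\,\Theta'\lambda_t^{n-1}hZ
\end{equation}
for all these $Z$ with $n>0$, all $t\in[-\varepsilon(D),A/2]$, and all $\be'$ near $\be$.

Put $D_0=\deg X$ and $\varepsilon_i=\varepsilon(D_i)$. Let $D_{i+1}$ be the integer $D'$ of Lemma~\ref{product} for $(D_i,\varepsilon_i)$. Put $\varepsilon_*=\min_{i\le d}\varepsilon_i$, and shrink $U$ so that \eqref{siu} holds on $U$ for $D_0,\dots,D_d$. None of these choices involves the $L_j$ or the flag. Now take $\delta$ below the corresponding $d+1$ numbers $\delta_0$.

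Let $t\le A/2$ be the least number such that $\lambda_t$ is nef on $W$, and suppose that $t>-\varepsilon_*$. Choose a curve $C\subseteq W$ with $(\lambda_t-\varepsilon_*h)\cdot C<0$. We construct subvarieties $X=Z_0\supsetneq Z_1\supsetneq\cdots$ with $\deg Z_i\le D_i$ and $C\subseteq W_{Z_i}$.

Given $Z_i$, we have $\dim Z_i>r$ because $W_{Z_i}$ contains a curve. Siu's criterion \cite[Theorem 2.2.15]{La} says that a difference $\beta-\gamma$ of nef classes on an $n$-dimensional variety is big if $\beta^n>n\beta^{n-1}\gamma$. By (F1) and \eqref{siu}, the class $\lambda_t-2\varepsilon_ih$ is therefore big on $W_{Z_i}$. So every rational class $\alpha$ close to $\lambda_t-\varepsilon_ih$ satisfies the hypotheses of Lemma~\ref{product} and has $\alpha\cdot C<0$. The lemma gives $Z_{i+1}$.

After $d-r$ steps we reach $\dim Z_i\le r$, a contradiction. Hence $t\le-\varepsilon_*$.
\end{proof}

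\begin{proof}[Proof of Theorem~\ref{A}]
We prove by induction on $r$ that $G_r$ is open and that numerically good line bundles have $\delta$-generic flags for every $\delta>0$. For $r=0$ there is nothing to prove. Assume the claim for some $r<d$.

Let $(L_1,\dots,L_{r+1})$ be numerically good. For small $\delta$, Proposition~\ref{key} shows that $L_{r+1}$ is ample on the last member of any $\delta$-generic flag for $L_1,\dots,L_r$. So this flag extends by one step.

Next let $(\be,\lambda)\in G_{r+1}$, and take $U$ and $\varepsilon_*$ from Proposition~\ref{key}. Let $U'$ be the translate of the ample cone by $\lambda-\varepsilon_*h$. It is an open neighbourhood of $\lambda$. For rational $\be'\in U$, every $\lambda'\in U'$ is ample on a suitable $W$, so $\Theta'\lambda'^{\,p-r}Z>0$ by (F1). By continuity, $\Theta'\lambda'^{\,p-r}Z\ge0$ on all of $U\times U'$. Apply Lemma~\ref{basic}(a) to $\lambda'-sh\in U'$, with $s>0$ small. This gives $U\times U'\subseteq G_{r+1}$ and completes the induction.

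Parts (a) and (b) now follow from (F4) and Lemma~\ref{easy}. For (c), cover the compact set by finitely many sets $U'$, take the smallest of the corresponding numbers $\delta$, and use (F4) and Lemma~\ref{easy} again.
\end{proof}

\section{Limits of polarized modules}\label{limits}

Let $a$ polarize a module $M$ of degree $m$. Let $R$ act on $M^j$ as $2j-m$, and let $\Lambda$ complete the $\mathfrak{sl}_2$-triple, so that $[a,\Lambda]=R$. The map $\Lambda$ is $Q$-self-adjoint. For primitive $v\in M^j$ and $\ell=m-2j$, the Weil element $w=e^ae^{-\Lambda}e^a$ acts by
\[
 w(a^iv/i!)=(-1)^ia^{\ell-i}v/(\ell-i)! .
\]
Let $*$ act on $M^j$ as $(-1)^jw$. Then $*^2=1$, and $Q(\cdot,*\cdot)$ is an inner product, the \emph{Hodge metric}. We write $\dagger$ for its adjoints and $\|\cdot\|$ for its Hilbert--Schmidt norms. If a map $T$ between two polarized modules has degree $e$, then
\begin{equation}\label{star}
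 *T*=(-1)^ewTw^{-1}.
\end{equation}

\subsection{A compactness lemma}
The next lemma is a form of the distance-decreasing property of period maps \cite{GS}. We give a direct proof.

\begin{lemma}\label{compact}
Fix $(M,Q,a)$ as above, a bounded open interval $J\ni0$, and $t_0\in J$. There is a compact set of polarizing operators that contains $a+t_0x$ whenever $x$ commutes with $a$ and $a+tx$ polarizes $M$ for all $t\in J$.
\end{lemma}
\begin{proof}
Put $a_t=a+tx$. Let $\Lambda_t$ be its dual operator, and put $u_t=\frac12[x,\Lambda_t]$. Then $u_t$ is $Q$-skew of degree zero, and $[u_t,a_t]=\frac12[R,x]=x$. For the triple of $a_t$, the operator $x$ is a highest weight vector of weight two. So the Weil element sends $u_t$ to $-u_t$. By \eqref{star}, $u_t$ is self-adjoint for the Hodge metric of $a_t$.

Solve $g_t'=u_tg_t$ with $g_0=1$. Then $g_t$ is a graded isometry of $Q$, and $a_t=g_tag_t^{-1}$. Hence $\Lambda_t'=[u_t,\Lambda_t]$. The function $\psi(t)=\tr(x\Lambda_t)$ satisfies
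\[
 \psi=\tr([u_t,a_t]\Lambda_t)=\tr(u_tR),\qquad
 \psi'=\tr(u_t[\Lambda_t,x])=-2\tr(u_t^2).
\]
Put $y=\tr(R^2)$. If $y=0$ then $x=0$, so assume $y>0$. The Cauchy--Schwarz inequality gives $\psi'\le-2\psi^2/y$. Since $\psi$ is finite on $J$, this forces
\[
 |\psi(t)|\le\frac{y}{2\operatorname{dist}(t,\partial J)} .
\]
So $\int_0^{t_0}\tr(u_t^2)\,dt$ is bounded independently of $x$. The operator $g_t^{-1}g_t'=g_t^{-1}u_tg_t$ is self-adjoint for the Hodge metric of $a$, and its squared norm is $\tr(u_t^2)$. By Gr\"onwall's inequality, $g_{t_0}^{\pm1}$ are bounded independently of $x$. Thus $a_{t_0}$ lies in a fixed compact subset of the orbit of $a$ under graded isometries.
\end{proof}

\subsection{Adjoint pairs}
Let $M$ and $M'$ be modules of degrees $m$ and $m-1$, each polarized by an operator denoted $a$. An \emph{adjoint pair} consists of maps $\pi\colon M\to M'$ and $\iota\colon M'\to M$, of degrees $0$ and $1$, which commute with $a$ and satisfy $Q'(\pi x,y)=Q(x,\iota y)$. We write $\eta$ for both $\iota\pi$ and $\pi\iota$.

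\begin{lemma}\label{trace}
For an adjoint pair,
\[
 \|\pi\|^2+\|\iota\|^2=\tr_M(R[\eta,\Lambda])-\tr_{M'}(R[\eta,\Lambda]).
\]
\end{lemma}
\begin{proof}
Both maps are highest weight vectors of weight one. So \eqref{star} gives $\iota^\dagger=*\pi*=[\pi,\Lambda]$ and $\pi^\dagger=*\iota*=[\Lambda,\iota]$. Therefore
\[
 [\iota\pi,\Lambda]=\iota\iota^\dagger-\pi^\dagger\pi,\qquad
 [\pi\iota,\Lambda]=\iota^\dagger\iota-\pi\pi^\dagger .
\]
Multiply by $R$, take traces, and use $[R,\iota]=\iota$ and $[R,\pi]=\pi$.
\end{proof}

The next statement is a variant of the vanishing cycle lemmas of Saito \cite[Lemme 5.2.15]{Sa} and Kashiwara--Kawai \cite{KK}.

\begin{lemma}\label{vanishing}
Suppose that $a+t\eta$ polarizes $M$ and $M'$ for all $t\ge0$. Then $\ker\pi=\ker\eta$ in $M$. Hence $\pi$ embeds $M/\ker\eta$ isometrically in $M'$.
\end{lemma}
\begin{proof}
We induct on $m$. For $m\le0$ we have $M'=0$, and the claim is clear.

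By Lemma~\ref{descent}, the maps $\pi,\iota$ induce an adjoint pair on $\mathcal C(M)$ and $\mathcal C(M')$. Both composites vanish there, so the induced maps vanish by Lemma~\ref{trace}. In particular,
\begin{equation}\label{central}
 \pi(\ker\eta)\subseteq\eta M',\qquad\iota(\ker\eta)\subseteq\eta M .
\end{equation}

They also induce an adjoint pair $\pi_1,\iota_1$ on $M/\ker\eta$ and $M'/\ker\eta$. By Lemma~\ref{descent} and induction, the image of $\pi_1$ is nondegenerate. Its orthogonal complement $\ker\iota_1$ is therefore polarized, of degree $m-2$. We claim that $\ker\iota_1=0$.

Otherwise, let $y\in M'^j$ represent a nonzero element of lowest degree in $\ker\iota_1$. This element is primitive, so
\[
 \eta\,a^{m-1-2j}y=0,\qquad(-1)^jQ'(\eta\,a^{m-2-2j}y,y)>0 .
\]
The element $x=\iota y\in M^{j+1}$ is killed by $\eta$. By \eqref{central}, $a^{m-1-2j}x\in\eta M$. So $x$ is primitive in $\mathcal C(M)$, and
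\[
 0\le(-1)^{j+1}Q(a^{m-2-2j}x,x)=(-1)^{j+1}Q'(\eta\,a^{m-2-2j}y,y).
\]
This contradiction proves the claim.

Now let $x\in M$ with $\eta x=0$. By \eqref{central}, $\pi x=\eta y$ for some $y\in M'$. Then $\eta\iota y=\iota\pi x=0$, so $y$ represents an element of $\ker\iota_1=0$. Thus $\pi x=\eta y=0$. The inclusion $\ker\pi\subseteq\ker\eta$ is clear, and $Q'(\pi x,\pi x')=Q(\eta x,x')$ for all $x,x'\in M$.
\end{proof}

\subsection{The closedness theorem}

\begin{theorem}\label{closed}
Let $\mathcal N$ be a finite-dimensional real vector space acting on a module $M$ by commuting operators. Let $U\subseteq\mathcal N$ be open and $a\in U$. Suppose that $\eta_i^\nu\to\eta_i$ in $\mathcal N$ for $1\le i\le r+1$. Assume that, for all $\nu$ and $0\le j\le r$, the module $M_j^\nu=M/\ker(\eta_1^\nu\cdots\eta_j^\nu)$ is polarized by the elements of $U$ and by
\[
 a+t\eta_i^\nu\qquad(t\ge0,\ i\le j+1).
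\]
Then $a+t\eta_{r+1}$ polarizes $M/\ker(\eta_1\cdots\eta_r)$ for all $t\ge0$.
\end{theorem}
\begin{proof}
After passing to a subsequence, the graded dimensions of $M_j^\nu$ do not depend on $\nu$. So we can identify $(M_j^\nu,Q,a)$ with a fixed triple $(\widetilde M_j,Q,a)$, where $\widetilde M_0=M$. Apply Lemma~\ref{compact} to segments in $U$ through $a$. It shows that the actions of $\mathcal N$ on $\widetilde M_j$ are bounded. Along a further subsequence they converge to an action by commuting operators.

For some $s>0$ independent of $\nu$, the operator $a+t\eta_i^\nu$ with $i\le j+1$ polarizes $M_j^\nu$ for all $t>-s$. By Lemma~\ref{compact}, the limit $a+t\eta_i$ polarizes $\widetilde M_j$ for all $t\ge0$.

The projection $M_{j-1}^\nu\to M_j^\nu$ and the map $M_j^\nu\to M_{j-1}^\nu$ induced by $\eta_j^\nu$ form an adjoint pair with composite $\eta_j^\nu$. These maps are bounded by Lemma~\ref{trace}. Along a subsequence they converge to an $\mathcal N$-linear adjoint pair with composite $\eta_j$. Lemma~\ref{vanishing} then gives an isometric $\mathcal N$-linear embedding
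\[
 \widetilde M_{j-1}/\ker\eta_j\hookrightarrow\widetilde M_j .
\]
By induction on $j$, the module $M/\ker(\eta_1\cdots\eta_j)$ embeds isometrically and $\mathcal N$-linearly in $\widetilde M_j$. For $j=r$ it is an orthogonal summand of $\widetilde M_r$, so it is polarized by $a+t\eta_{r+1}$.
\end{proof}

\section{From ample flags to cohomology}\label{coh}

We use two standard facts \cite{GM,Sa,dCM}; for real ample classes see also \cite{AHL}. First, every ample class polarizes the intersection cohomology of a projective variety. Second, let $Y$ be a general hyperplane section of a projective variety $X$. Restriction $IH^k(X)\to IH^k(Y)$ is a morphism of Hodge structures, compatible with multiplication by divisor classes. It is bijective for $k<\dim Y$ and injective for $k=\dim Y$, and $\int_Yxy=\int_X[Y]xy$.

\begin{lemma}\label{restrict}
Let $Y_0\supset\dots\supset Y_j$, with $j<d$, be an ample flag of successive general hyperplane sections. Then every class $\lambda\in N^1(X)_\R$ that is ample on $Y_j$ polarizes $M_{\Theta_j}(X)$.
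\end{lemma}
\begin{proof}
Let $I$ be the image of $IH^*(X)$ in $IH^*(Y_j)$. It is a Hodge substructure stable under divisor classes of $X$. It equals $IH^k(Y_j)$ in degrees $k<d-j$, and also in degrees $k>d-j$ by hard Lefschetz for $h$. So $\lambda$ satisfies hard Lefschetz on $I$. The primitive classes of $I$ are primitive in $IH^*(Y_j)$, so $\lambda$ polarizes $I$. In particular, the pairing on $I$ is nondegenerate. Its pull-back to $IH^*(X)$ is a positive multiple of $\int_X\Theta_jxy$, whose radical is $\Ann\Theta_j$. Hence $I\cong M_{\Theta_j}(X)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Let $(\be,\mu)\in\overline G_{r+1}$ and let $a$ be ample. Since $G_{r+1}$ is open, $(\be,\mu)$ is a limit of rational members $(\eta_1^\nu,\dots,\eta_{r+1}^\nu)$ of $G_{r+1}$. After clearing denominators, Theorem~\ref{A} gives an ample flag for each of them. The class $\eta_i^\nu$ is ample on its $j$-th member whenever $i\le j+1$.

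By Lemma~\ref{restrict}, the hypotheses of Theorem~\ref{closed} hold for the modules of Subsection~\ref{modules}, with $U$ the ample cone. So $a+t\mu$ polarizes $M_\Theta$ for all $t\ge0$. The choice $\mu=0$ is always allowed, so ample classes polarize $M_\Theta$, and $\Gamma_{\be}\subseteq\Pol_\Theta$. Polarizing cones are convex \cite[Proposition 1.2.2]{KK}, and the mixed hard Lefschetz and Hodge--Riemann relations hold on them \cite{Cat}; see \cite[Lemma 2.13]{Li}. This proves (a).

Let $\be\in G_r$. By (a), the class $\eta_j$ polarizes $M_{\Theta_{j-1}}$, so it is injective on that module in degrees at most $d-j$. Thus $\Theta$ is injective on $IH^k(X)$ for $k\le n$. Together with (a) and Poincar\'e duality, this gives (b).

A numerically good prefix restricts to a numerically good prefix on each subvariety $Z$ of dimension $p>r$. So every $\lambda\in\Gamma_{\be}$ polarizes $M_\Theta(Z)$. Conversely, $M_\Theta(Z)$ is nonzero in degree zero because $\Theta h^{p-r}Z>0$. A polarizing class therefore satisfies $\Theta\lambda^{p-r}Z>0$. This proves (c).
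\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
We use \cite[Corollary 7.4]{Li}. It implies that if closed forms $(\eta_1,\dots,\eta_j,\lambda)$ are a good prefix at every point, then $[\lambda]$ polarizes $H^*(X)/\Ann[\Theta_j]$. The successive hyperbolicity cones are convex, increase with $j$, and contain the positive forms \cite[Proposition 2.10]{Li}. So the hypotheses of Theorem~\ref{closed} hold with $U$ the K\"ahler cone, and the first assertion follows.

For the last assertion, we repeat the approximation in the proof of \cite[Theorem 3.3]{Li}. Add $s\omega$, with $s>0$, to the last form of a pointwise almost-good prefix. It then satisfies the strict inequalities defining the hyperbolicity cone of the preceding product. By compactness, they persist under small uniform perturbations of the preceding forms. By induction, those forms can be approximated by a pointwise good prefix of closed forms.
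\end{proof}

\section{Strong positivity, complete intersections, and intersection inequalities}\label{app}

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary~\ref{strong}]
For rational $\be\in G_r$, the product $\Theta$ is a positive multiple of $[Y_r]$, and $Y_r$ is smooth if $X$ is. For real $\be$, write each $\eta_j$ as a convex combination of nearby rational classes. By Theorem~\ref{A}(a) and multilinearity, $\Theta$ is a convex combination of products of rational members of $G_r$. Finally,
\[
 \Theta-s^rh^r=\sum_{j=1}^rs^{r-j}\,\Theta_{j-1}(\eta_j-sh)h^{r-j}.
\]
For small $s>0$, each term is the product of a member of $G_r$, by Theorem~\ref{A}(a) and Lemma~\ref{basic}(a).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{ci}]
Lemma~\ref{easy} shows that (b) implies (a). For the converse, take all $L_j=H$ and use the same embedding at every step. By Proposition~\ref{kernel}, the flag with all $k_j=k$ is $\delta$-generic for every large $k$. Now apply Proposition~\ref{key} and (F4). For smooth $X$, condition (b) gives an $m$-positive representative by \cite[Proposition 1.3]{Li}, applied to $kH$. Such a representative gives (a) by integration \cite[Proposition 8.3]{Li}.
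\end{proof}

\begin{proof}[Proof of Corollary~\ref{rkt}]
By Theorem~\ref{A}(a) and continuity, we may assume that $\be$ is rational. By Theorem~\ref{A}(c), all the given classes are ample on one smooth $n$-fold $Y_r$, whose class is a positive multiple of $\Theta$. On $Y_r$ the inequality is the one for K\"ahler classes \cite[Theorem 5.7]{LX}, in the mixed form of \cite[Corollary 8.11]{Li}.
\end{proof}

\subsection{The exterior algebra}\label{linear}
Let $X=(\C/\mathbb Z[i])^d$. Then $H^*(X)$ is the exterior algebra, and $N^1(X)_\R$ is the space of all constant real $(1,1)$-forms. A good prefix of forms is numerically good, because the forms in \eqref{good} are positive on every complex $p$-plane \cite[Propositions 2.10 and 3.6]{Li}. An almost-good prefix is a limit of good ones, as in the proof of Theorem~\ref{C}.

The constant form representing a subvariety is the average of the translates of its integration current, so it is strongly positive. Corollary~\ref{strong} and passage to limits therefore give \cite[Theorem 1]{Li}.

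Let $\lambda$ lie in the hyperbolicity cone of an almost-good prefix $\be$. Then $(\be,\lambda-sh)$ is almost good for small $s>0$, so $\lambda\in\Gamma_{\be}$. Theorem~\ref{B} places the hyperbolicity cone inside $\Pol_\Theta$. The reverse inclusion follows from positivity in degree zero and connectedness. Together with Theorem~\ref{B}(b), this is \cite[Theorem 2]{Li}.

\end{document}
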